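\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hmu}{h_\mu}
\newcommand{\rmu}{r_\mu}
\newcommand{\bmu}{b_\mu}

\begin{document}

\title{The Least Thermodynamic Depth of a Process:\\
Sounding the Bottom of Occam's Pool}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Crutchfield and Shalizi showed that, among optimally predictive partitions of
a process's past, the causal states minimize the \emph{dive}, the rate at which
thermodynamic depth accumulates. We determine the least dive over \emph{all}
models that generate the process exactly. For every finite hidden Markov
process it equals the growth rate of the \emph{draft}, a max-divergence
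functional of the observed word distributions, and finite-state generators
approach it. The least dive equals the entropy rate if and only if the erasure
entropy vanishes. An $\epsilon$-machine whose transitions determine its symbols
is therefore the shallowest of all generators in that case and in no other. We
find the least dive of every Golden Mean process in closed form. For the Ising
chain with weak correlation $\rho$ it is $(2+\log_2 e)\rho+O(\rho^2)$ bits per
spin, while the $\epsilon$-machine's dive tends to a full bit.
\end{abstract}

\maketitle
\tableofcontents

\section{Depth and Description}

Many mechanisms can produce the same sequence of measurements. Some make a
great many internal choices as they run, and others make few. How many of these
choices does the process itself demand? Can the answer be read off from the
observed statistics? And is the mechanism that forecasts best also the one that
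chooses least?

These questions go back to the thermodynamic depth of Lloyd and Pagels
\cite{LP}, the entropy of the state histories that lead to a system's present
state. Crutchfield and Shalizi \cite{CS} pointed out that depth depends on the
choice of states and that its growth rate, the dive, is the entropy rate of the
state sequence. They proposed using the causal states, and proved that no
equally predictive partition of the past has a smaller dive. Later optimality
theorems for causal states \cite{SC,Loomis} also compare them with other
predictors.

The states of a mechanism, however, need not be functions of its past output.
Dropping that requirement is known to save \emph{memory}. L\"ohr and Ay
\cite{LA} separated generative from predictive models, and Ruebeck \emph{et al.}
\cite{Ruebeck} found the generators of least state entropy for binary Markov
chains. More recent work bounds the number of states needed for approximate
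generation \cite{Feng} and minimizes entropy production over hidden
realizations \cite{Azn}. None of these quantities is the dive. To our knowledge
the least dive over generators has not been determined, even for binary Markov
chains.

The closest mathematics is in the study of common information. Wyner
\cite{Wyner} asked how much shared randomness two parties need to simulate
correlated sequences approximately. Kumar, Li, and El Gamal \cite{KLE} posed
the exact version, Yu and Tan \cite{YT} gave a multiletter formula for it, and
Yu \cite{Yu} recently reduced that formula to a single letter. There the source
is memoryless and each party may correlate its own outputs across time for
free. Here the source has memory, every instant is a separate party, and the
shared randomness must be a single stationary process.

In this paper we solve the minimization for every process that has a finite
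hidden Markov model. After fixing definitions, we give generators that are
shallower than their $\epsilon$-machines, including one for the main example of
Ref.~\cite{CS}. We then introduce the draft, state our two theorems, and apply
them to the examples. The proofs of the theorems follow, and we close with what
they imply for depth as a measure of complexity.

\section{Processes and Generators}

A \emph{process} is a stationary sequence $\ldots S_{-1}S_0S_1\ldots$ over a
finite alphabet $\A$ with $|\A|\ge2$. We write $S_{i:j}=S_i\ldots S_{j-1}$. The
\emph{outside} of the block $S_{0:n}$ is
\begin{equation}
O_n=(\ldots S_{-2}S_{-1},\;S_nS_{n+1}\ldots).
\end{equation}

A \emph{generator} of the process is a stationary sequence of hidden states
$Z_t$, with values in any standard Borel space, together with a measurable
emission law $q(\cdot|z)$ on $\A$. Given the whole state sequence, the symbols
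are drawn independently, $S_t$ from $q(\cdot|Z_t)$. The result must have
exactly the law of the process.

The main example is a hidden Markov model with states $X_t\in\{1,\ldots,K\}$,
labeled transition matrices $T^{(s)}_{ij}=\Pr(S_t=s,X_{t+1}=j|X_t=i)$, and a
stationary distribution $\pi$. Here $Z_t=(X_t,X_{t+1})$. We call such a
generator \emph{finite-state}, and we call a process finite-state if it has
one. We assume neither irreducibility nor unifilarity, so a finite-state
process may have uncountably many causal states.

The \emph{causal state} $\CS_t$ is the class of pasts that give the same
conditional distribution of futures as the actual past. The causal states and
their transitions form the $\epsilon$-machine, which is a generator. Each
equally predictive rival in Ref.~\cite{CS} refines the causal states, so it too
gives a generator: run its states, and emit as the $\epsilon$-machine would on
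the corresponding transitions. Thus our class of models contains theirs.

\section{Randomness and Dive}

Logarithms are to base 2, $\E$ denotes expectation, and $H_2$ is the binary
entropy function. The entropy rate $\hmu=\lim H[S_{0:n}]/n$ splits into two
parts,
\begin{equation}
\rmu=H[S_0|O_1],\qquad \bmu=\hmu-\rmu .
\end{equation}
The first is the erasure entropy \cite{VW}, the uncertainty of one symbol given
all the others. The second is the bound information \cite{Anatomy}.

The \emph{dive} $v(Z)$ of a generator is the entropy rate of its state
sequence. For an infinite state space this means the supremum of the entropy
rates obtained by coarse-graining the states into finitely many measurable
cells. For a finite-state generator $v=H[X_1|X_0]$. Since a causal state and a
symbol fix the next causal state, the $\epsilon$-machine's dive is \cite{CS}
\begin{equation}
v_\epsilon=H[\CS_1|\CS_0]=\hmu-H[S_0|\CS_0,\CS_1].
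\label{eq:veps}
\end{equation}
Our subject is the \emph{least dive}
\begin{equation}
v_*=\inf\{v(Z): Z\text{ generates the process}\}.
\end{equation}
Taking $Z_t=S_t$ shows that $v_*\le\hmu$.

\section{Shallower than the Causal States}
\label{sec:examples}

In each of the next three examples the causal-state transitions determine the
symbols, so $v_\epsilon=\hmu$.

The first is the Golden Mean process. A $1$ is always followed by a $0$, and a
$0$ is followed by a $1$ with probability $p\in(0,1)$. Equivalently, one
concatenates independent words $0$ and $01$ with probabilities $1-p$ and $p$,
so $\hmu=H_2(p)/(1+p)$. Reading from the left, join each word $0$ to its
successor. This gives independent words $00$, $01$, and $001$, with
probabilities $(1-p)^2$, $p$, and
\begin{equation}
\tau=p(1-p).
\end{equation}
The first two differ in one symbol, and a generator need not record which of
them occurred. It can use three states. State $\mathbf A$ emits $0$ and goes to
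$\mathbf B$. With probability $\tau$, state $\mathbf B$ emits $0$ and goes to
$\mathbf C$, which emits $1$ and returns to $\mathbf A$. Otherwise $\mathbf B$
returns directly to $\mathbf A$, emitting $1$ with probability
$x_*=p/(1-\tau)$ and $0$ with probability $1-x_*$. The dive is
\begin{equation}
v=\frac{H_2(\tau)}{2+\tau}.
\label{eq:gmupper}
\end{equation}
At $p=1/2$ this is about $0.3606$, against $v_\epsilon=2/3$.

The second is the logistic map observed through a nongenerating partition, for
which Ref.~\cite{CS} reports $v_\epsilon\approx0.677867$. From the transition
matrices given there, the gaps between successive $b$'s are independent and
equal $g\ge2$ with probability $(g-1)2^{-g}$. The mean gap is $4$, so
$\hmu=H[g]/4$. Reading from the left, join each gap of length $2$ to its
successor. The resulting words have the form $a\,{*}\,a^{k-1}b$ with $k\ge1$.
The probability is $(k+1)2^{-k-2}$ if $*=a$ and $(k-1)2^{-k-2}$ if $*=b$. Let
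the hidden state record only $k$ and the position in the word. Then $k$ has
probability $k2^{-k-1}$, which is the law of $g-1$, and the mean word length is
$5$. This generator's dive is
\begin{equation}
v=H[g]/5=\tfrac45\,v_\epsilon\approx0.542294 .
\end{equation}

The third is the Ising chain, with $s_i=\pm1$ and
\begin{equation}
\Pr(s_1\ldots s_n)=2^{-n}\prod_{i=1}^{n-1}(1+\rho s_is_{i+1}),\qquad 0<\rho<1 .
\label{eq:ising}
\end{equation}
Its causal state is the last spin, so $v_\epsilon=H_2((1+\rho)/2)$. As
$\rho\to0$ the process approaches a fair coin, whose dive is zero, yet
$v_\epsilon$ approaches one bit, the largest possible value. We will see that
$v_*$ goes to zero.

None of this contradicts Ref.~\cite{CS}. The hidden states in the first two
examples are not functions of the past, and so lie outside the comparison made
there. But ad hoc regroupings cannot tell us how far the dive can be lowered.

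\section{The Draft of a Process}
\label{sec:draft}

Given the state sequence of a generator, the symbols are independent. A
generator therefore writes each block distribution as a mixture of product
distributions. A \emph{decomposition} of a distribution $P$ on $\A^n$ is a
finite mixture $P=\sum_j\lambda_jq_j$ in which every $q_j$ is a product over
the $n$ sites. Let
\begin{equation}
D_\infty(q\|P)=\max_{s:\,q(s)>0}\log\frac{q(s)}{P(s)} .
\end{equation}
We define the \emph{draft} of $P$ as the least cost of a decomposition,
\begin{equation}
\Lambda(P)=\inf\sum_j\lambda_jD_\infty(q_j\|P).
\label{eq:draft}
\end{equation}
(A boat's draft is the least depth of water that floats it.) Since
$\lambda_jq_j\le P$, we have $D_\infty(q_j\|P)\le-\log\lambda_j$. So every
decomposition satisfies
\begin{equation}
0\le\Lambda(P)\le H(\lambda).
\label{eq:easy}
\end{equation}
Decomposing into point masses gives $\Lambda(P)\le n\log|\A|$.

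With relative entropy in place of $D_\infty$, Eq.~\eqref{eq:draft} would be the
$n$-party form of Wyner's common information. The two-party functional of Yu
and Tan \cite{YT} maximizes the mean of $\log(q/P)$ over couplings of the
factors of $q$, whereas we maximize without constraint. Product terms dominated
by $P$ also underlie the rank bounds of Fawzi and Parrilo \cite{FP}.

By Carath\'eodory's theorem $|\A|^n+1$ components suffice in
Eq.~\eqref{eq:draft}. With that many components,
\begin{equation}
\Lambda(P)=\min\Big\{\sum_j\lambda_j\log\frac1{\omega_j}:\;
\sum_j\lambda_jq_j=P,\;\;\omega_jq_j\le P,\;\;0\le\lambda_j\le\omega_j\le1\Big\}.
\label{eq:compact}
\end{equation}
The objective is continuous, with terms having $\lambda_j=0$ read as zero, and
the constraints define a compact set of $(P,\lambda,\omega,q)$. Hence the
minimum is attained and $\Lambda$ is lower semicontinuous, and so Borel.

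For a process, let $P^{O_n}$ be the conditional distribution of $S_{0:n}$ given
its outside, and set
\begin{equation}
\Lambda_n=\E\,\Lambda(P^{O_n}).
\end{equation}
This depends on the observed statistics alone. Our main results, proved in
Sec.~\ref{sec:proofs}, are the following.

\begin{theorem}
\label{thm:main}
For every finite-state process,
\begin{equation}
v_*=\lim_{n\to\infty}\frac{\Lambda_n}{n}.
\label{eq:main}
\end{equation}
The infimum defining $v_*$ is unchanged if only finite-state generators are
allowed.
\end{theorem}

\begin{theorem}
\label{thm:dichotomy}
For every finite-state process, $\bmu\le v_*\le\hmu$, and $v_*=\hmu$ if and
only if $\rmu=0$. In particular, if the causal-state transitions determine the
symbols, then the $\epsilon$-machine has the least dive of all generators if
and only if $\rmu=0$.
\end{theorem}

For a first-order Markov chain whose transition matrix has distinct rows, the
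causal state is the last symbol. Its $\epsilon$-machine is therefore shallowest
exactly when the transition graph has at most one path of length two from any
symbol to any symbol. We now use Theorem~\ref{thm:main} to obtain values.

\subsection{Markov Chains of Any Order}

The draft obeys two rules. First, it is additive:
\begin{equation}
\Lambda(P\otimes P')=\Lambda(P)+\Lambda(P').
\label{eq:add}
\end{equation}
Indeed, $D_\infty$ is additive on products. Decompositions of $P$ and $P'$
multiply to give one of $P\otimes P'$, and a decomposition of $P\otimes P'$
has marginals that decompose $P$ and $P'$.

Second, divide the sites into two groups, carrying words $U$ and $B$. Then
\begin{equation}
\E\,\Lambda(P_{B|U})\le\Lambda(P_{UB})\le\E\,\Lambda(P_{B|U})+H[U].
\label{eq:cond}
\end{equation}
For the upper bound, use components that fix $U=u$ and decompose $P_{B|u}$
optimally. For the lower bound, take an optimal decomposition of $P_{UB}$, with
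components $q_j\otimes q_j'$. Whenever $q_j(u)>0$,
\[
D_\infty(q_j\otimes q'_j\|P_{UB})\ge\log\frac{q_j(u)}{P_U(u)}+D_\infty(q'_j\|P_{B|u}).
\]
Average this with weights $\lambda_jq_j(u)$. The first term gives a mean
relative entropy, which is nonnegative. The second gives at least
$\E\,\Lambda(P_{B|U})$, because the weights $\lambda_jq_j(u)/P_U(u)$ and the
components $q'_j$ decompose $P_{B|u}$.

Now take a Markov chain of order $k$. Cut $m(n+k)$ sites into $m$ blocks of
length $n$, each followed by a separator of length $k$. Given the separators
and the outside, the blocks are independent, and each has its conditional law
given all other symbols. The two rules give
$m\Lambda_n\le\Lambda_{m(n+k)}\le m\Lambda_n+mk\log|\A|$. By
Theorem~\ref{thm:main}, for every $n$,
\begin{equation}
\frac{\Lambda_n}{n+k}\;\le\; v_*\;\le\;\frac{\Lambda_n+k\log|\A|}{n+k}.
\label{eq:bars}
\end{equation}
Here $\Lambda_n$ is a finite average of minima of the form \eqref{eq:compact}.
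If the word probabilities are rational, each minimum can be found to any
accuracy by approximating the objective with a polynomial and using Tarski's
decision procedure. So the least dive of such a chain is computable, although
the competing generators may be of any size.

\subsection{The Golden Mean Process}

We show that the three-state generator of Sec.~\ref{sec:examples} is optimal:
\begin{equation}
v_*=\frac{H_2(\tau)}{2+\tau},\qquad \tau=p(1-p).
\label{eq:gm}
\end{equation}
Put $\phi=p/(1-p)^2$, so that $x_*=\phi/(1+\phi)$. Between two $0$s, a block of
length $n$ has the law $P_n(s)=\phi^{\sum s_i}/\Xi_n$ on words without $11$,
where $\Xi_n$ normalizes. A neighboring $1$ forces a $0$. So $P^{O_n}$ is
$P_n$, $P_{n-1}$, or $P_{n-2}$, padded with $0$s.

Let a component $q$ give site $i$ the value $1$ with probability $x_i$. Its
cost is finite just when no two adjacent $x_i$ are positive, and then
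\[
D_\infty(q\|P_n)=\log\Xi_n+\sum_i\log\max\{1-x_i,\;x_i/\phi\}.
\]
Each summand is concave on $[0,x_*]$ and on $[x_*,1]$. Replace each $x_i$
independently by a random endpoint of its interval, keeping its mean. This
refines the decomposition and does not raise its cost. We may thus assume
$x_i\in\{0,x_*,1\}$. Call a site \emph{free} if $x_i=x_*$. Now $q/P_n$ is
constant on the support of $q$, so $D_\infty$ equals the relative entropy, and
\[
\Lambda(P_n)=H(P_n)-H_2(x_*)\,d_n ,
\]
where $d_n$ is the largest mean number of free sites in such a decomposition.

In any component at most one of the first two sites is free. If one is, the
other is $0$, and the component begins with $00$ with probability $1-x_*$.
These components therefore have total weight at most
\[
P_n(00)/(1-x_*)=P_n(00)+P_n(10)=1-\tau_n,\qquad\tau_n=P_n(01),
\]
where the arguments of $P_n$ are prefixes. Conditioning on the first two
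symbols leaves a decomposition of the same kind, of $P_{n-2}$ after $00$ or
$10$ and of a padded $P_{n-3}$ after $01$. Hence
\begin{equation}
d_n\le(1-\tau_n)(1+d_{n-2})+\tau_nd_{n-3}.
\end{equation}
(This is a weighted, fractional relative of a recursion of Gravier \emph{et
al.} \cite{Gravier} for packing subcubes in Fibonacci cubes.) The chain is
mixing, so $\tau_n\to\tau$. For any $c>(1-\tau)/(2+\tau)$, induction then gives
$d_n\le cn+O(1)$. Since $H[S_{0:n}|O_n]\ge n\hmu-1$, we obtain
\[
v_*\ge\hmu-\frac{1-\tau}{2+\tau}H_2(x_*)=\frac{H_2(\tau)}{2+\tau}.
\]
The equality holds because $(2+\tau)\hmu=(2-p)H_2(p)$ and
$H_2(\tau)+(1-\tau)H_2(x_*)$ are two expressions for the entropy of the choice
among $00$, $01$, and $001$. With Eq.~\eqref{eq:gmupper} this proves
Eq.~\eqref{eq:gm}.

Compare the Even process, which concatenates independent words $0$ and $11$
with probabilities $1-p$ and $p$. Its causal states form the same Markov chain
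as the Golden Mean's, so the two share their statistical complexity and their
$v_\epsilon$. But changing any one symbol of the Even process creates a run of
$1$s of odd length, so $\rmu=0$. Its $\epsilon$-machine is the shallowest of
all generators.

\subsection{The Ising Chain}

We show that, as $\rho\to0$,
\begin{equation}
v_*=(2+\log e)\,\rho+O(\rho^2).
\label{eq:isingresult}
\end{equation}
Let $P_n$ now be the law \eqref{eq:ising}. Applying Eq.~\eqref{eq:cond} to the
two end spins gives $\Lambda_{n-2}\le\Lambda(P_n)\le\Lambda_{n-2}+2$, so
$v_*=\lim\Lambda(P_n)/n$. A component with mean spins $m_i$ has
\begin{equation}
D_\infty(q\|P_n)\ln2=\max_s\Big[\sum_i\ln(1+m_is_i)-\sum_i\ln(1+\rho s_is_{i+1})\Big].
\label{eq:isingD}
\end{equation}

For the upper bound we use the cluster representation \cite{FK}. Each spin
copies its predecessor with probability $\rho$ and is otherwise a fresh fair
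coin. Condition on which copies occur and on the spins involved in them. This
fixes at most $2\rho n$ spins on average and leaves the rest independent and
fair. Equation~\eqref{eq:isingD} then gives $v_*\le2\rho-\log(1-\rho)$.

For the lower bound put $J=\ln[(1+\rho)/(1-\rho)]$, $\theta=10\rho$, and
$c=\ln2-2J$, with $\rho$ small. In Eq.~\eqref{eq:isingD} choose
$s_i=\operatorname{sgn}m_i$ at the \emph{large} sites, where $|m_i|\ge\theta$.
Elsewhere choose $s_i=\pm(-1)^i$, and average over the common sign. An
antialigned bond contributes $-\ln(1-\rho)\ge\rho$. An aligned bond contributes
$J$ less and must touch a large site. So it is enough to credit every bond with
$\rho$ and charge $2J$ to every large site, which then contributes
\[
\ln(1+|m_i|)-2J\ge cm_i^2 .
\]
This inequality holds because the difference of its sides is concave in
$|m_i|$, vanishes at $1$, and equals $6\rho+O(\rho^2)>0$ at $\theta$. Every
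other site contributes $\frac12\ln(1-m_i^2)\ge-\theta^2\ge cm_i^2-2\theta^2$.
Therefore
\begin{equation}
D_\infty(q\|P_n)\ln2\ge(n-1)\rho+c\sum_im_i^2-2n\theta^2 .
\label{eq:isinglow}
\end{equation}
Averaged over any decomposition, $\E\,m_im_j=\rho^{|i-j|}$ for $i\ne j$.
Expanding $\E(\sum_i(-1)^im_i)^2\ge0$ gives
\[
\E\sum_im_i^2\ge-2\sum_{k=1}^{n-1}(n-k)(-\rho)^k=\frac{2n\rho}{1+\rho}+O(1).
\]
Substituting in Eq.~\eqref{eq:isinglow} yields
$v_*\ln2\ge(1+2\ln2)\rho-O(\rho^2)$, which matches the upper bound.

For this chain $\bmu=H[S_2|S_0]-\hmu\le1-\hmu=O(\rho^2)$. Thus $\bmu$, $v_*$,
and $v_\epsilon$ have three different orders of magnitude.

\section{Optimal Shallowness among All Generators}
\label{sec:proofs}

We prove five things in turn. (A) No generator has a dive below the draft rate
or below $\bmu$. (B) The draft of a block is within a logarithm of the entropy
of an actual decomposition. (C) A finite-state process can be cut, with no
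error, into conditionally independent blocks. (D) Together, (B) and (C) give
finite-state generators whose dives approach the draft rate. (E) Positive
erasure entropy always allows a dive below $\hmu$. Theorem~\ref{thm:main}
follows from (A) and (D), and Theorem~\ref{thm:dichotomy} from (A) and (E).

\subsection{No Generator Is Shallower than the Draft}

\begin{lemma}
\label{lem:lower}
For every process and every generator $Z$ of it,
$v(Z)\ge\limsup_n\Lambda_n/n$ and $v(Z)\ge\bmu$.
\end{lemma}

\begin{proof}
We first reduce to finitely many states. Fix an integer $M$ and put
$\hat q_t(s)=\lfloor Mq(s|Z_t)\rfloor/M$. Given $Z$, emit independently at each
time as follows. With probability $\hat q_t(s)$, emit $s$ and set $E_t=*$. With
probability $q(s|Z_t)-\hat q_t(s)$, emit $s$ and set $E_t=s$.

The sequence $\tilde Z_t=(\hat q_t,E_t)$ is stationary and finite-valued, and
$v(\tilde Z)\le v(Z)+H[E_0]$. Given all of $Z$ and $E$, the symbols are
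independent, and the law of $S_t$ is a function of $\tilde Z_t$: it is either
$\hat q_t$ normalized or a point mass. So $\tilde Z$ is a generator. Since
$\Pr(E_0\ne*)\le|\A|/M$, we have $H[E_0]\to0$ as $M\to\infty$. It is therefore
enough to prove both bounds for $\tilde Z$.

Given $\tilde Z_{0:n}$ and $O_n$, the block $S_{0:n}$ has a product law
determined by $\tilde Z_{0:n}$. The conditional distribution of
$\tilde Z_{0:n}$ given $O_n$ thus supplies the weights of a decomposition of
$P^{O_n}$. By Eq.~\eqref{eq:easy},
\[
\Lambda_n\le H[\tilde Z_{0:n}|O_n]\le H[\tilde Z_{0:n}].
\]
Also $H[S_0|\tilde Z_0]=H[S_0|\tilde Z_0,O_1]\le\rmu$, so
$H[S_{0:n}]\le H[\tilde Z_{0:n}]+n\rmu$. Divide both inequalities by $n$ and
let $n\to\infty$.
\end{proof}

\subsection{Draft Is Entropy, up to a Logarithm}

An optimal decomposition in Eq.~\eqref{eq:draft} may have many light components
and so a large entropy. We thin it at random, in the manner of Wyner's covering
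argument \cite{Wyner}. The device of fitting a mixture underneath $P$ and
paying separately for the remainder comes from work on exact common information
\cite{KLE,YT}.

\begin{lemma}
\label{lem:round}
Let $P$ be a distribution on $\A^n$ and let $\ell=n\log|\A|$. Then $P$ has a
decomposition whose weights have entropy at most $\Lambda(P)+3\log\ell+8$.
\end{lemma}

\begin{proof}
Take an optimal decomposition with all $\lambda_j>0$, and put
\[
\omega_j=2^{-D_\infty(q_j\|P)},\qquad\theta=1/\ell,\qquad R=6\ell^3,\qquad
c_j=\frac{\omega_j}{(1+\theta)R}.
\]
Let the $N_j$ be independent Poisson variables with means $R\lambda_j/\omega_j$,
and let $Q=\sum_jN_jc_jq_j$.

If $P(s)=0$ then $Q(s)=0$. Otherwise $Y=(1+\theta)R\,Q(s)/P(s)$ has mean $R$,
and it is a combination of the $N_j$ with coefficients
$\omega_jq_j(s)/P(s)\in[0,1]$. By convexity
$\E\,e^{\nu Y}\le\exp[R(e^\nu-1)]$. As $\theta\le1$, the Chernoff bound gives
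\[
\Pr[Q(s)>P(s)]\le e^{-\theta^2R/3}=e^{-2\ell}.
\]
So $Q\le P$ fails with probability at most $2^\ell e^{-2\ell}\le1/\ell$.

If it fails, decompose $P$ into point masses, with entropy at most $\ell$. If
it holds, use the components $q_j$ with weights $N_jc_j$, and decompose $P-Q$
into point masses. Let $m=1-\sum_jN_jc_j$ be the mass of $P-Q$. Because the
$N_j$ are integers, the entropy of all the weights is at most
\[
\sum_jN_jc_j\log\frac1{c_j}+|m|\,\ell+1 .
\]
The sum here is nonnegative and has mean at most $\Lambda(P)+\log(2R)$. The
variable $m$ has mean $\theta/(1+\theta)$ and variance at most $1/R$, so
$\E|m|\le2/\ell$. Counting both cases, the mean entropy is at most
$\Lambda(P)+\log(12\ell^3)+4$. Some outcome does at least as well as the mean.
\end{proof}

\subsection{A Finite-State Process Can Be Cut Exactly}

To use Lemma~\ref{lem:round} on one block after another, we must make the
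blocks independent. Conditioning on the hidden states at their ends does that,
but it can destroy the product structure we want to exploit. For instance, let
a fair coin be generated by a machine that tracks the parity of its output.
Given both end states, a block is uniform on a parity class. Its draft is then
$n-1$, although $\Lambda_n=0$.

We therefore cut with quantities defined by the observed process. Each block is
framed by two short words, and each frame stands in for a whole past or future.
A rare flag absorbs the discrepancy exactly. The flag is in the spirit of
Nummelin's splitting \cite{Nummelin}, and the linear equivalence used below
goes back to Blackwell and Koopmans \cite{BK}.

\begin{lemma}
\label{lem:cut}
Let a process have a finite-state generator with $K$ states, and let
$0<\gamma<1$. There is an $L$ with the following property. Let $n\ge1$, and let
$\Phi$ be a Borel function from distributions on $\A^n$ to $[0,1]$. Then there
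are distributions $P_{uw}$ on $\A^n$, for $u,w\in\A^L$, and a stationary
sequence of \emph{rounds}
\[
(F_k,U_k,B_k,W_k,Y_k)\in\{0,1\}\times\A^L\times\A^n\times\A^L\times\{1,\ldots,K\},
\]
each depending on the earlier rounds only through $Y_{k-1}$, such that:
\begin{enumerate}
\item[(i)] the concatenation of the words $U_kB_kW_k$ has the law of the
process;
\item[(ii)] given $F_k=0$ and $(Y_{k-1},U_k,W_k,Y_k)$, the block $B_k$ has law
$P_{U_kW_k}$;
\item[(iii)] $\Pr(F_k=1)\le\gamma$;
\item[(iv)] $\E\,\Phi(P_{U_kW_k})\le\E\,\Phi(P^{O_n})+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard states of probability zero, so that $\pi_{\min}=\min_i\pi_i>0$. Put
$\kappa=\gamma^2/9$ and $\delta=\kappa\pi_{\min}/4$.

\emph{Notation.} For a word $z$, let $T^{(z)}$ be the product of its symbols'
matrices, and let $T=\sum_{s\in\A}T^{(s)}$. Write $\one$ for the column of ones
and $e_x$ for a unit row or column. Let $\mathcal V$ be the span of the columns
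$T^{(z)}\one$ and $\mathcal U$ the span of the rows $\pi T^{(z)}$, the empty
word included. Then $T^{(z)}\mathcal V\subseteq\mathcal V$ and
$\mathcal UT^{(z)}\subseteq\mathcal U$. Two rows are \emph{equivalent}
($\simeq$) if they agree against every column in $\mathcal V$. Two columns are
equivalent if they agree against every row in $\mathcal U$.

A past defines a row $\alpha$, and a future defines a column $\beta$, by
\[
\alpha_i=\Pr(X_0=i\,|\ldots S_{-2}S_{-1}),\qquad
\beta_i=\Pr(X_0=i\,|S_0S_1\ldots)/\pi_i .
\]
They are bounded, and $\E\alpha=\pi$ and $\E\beta=\one$. Given the last $L$
symbols $u$ of the past, or the first $L$ symbols $w$ of the future, their
conditional means are
\[
\bar\alpha=\pi T^{(u)}/\Pr(u),\qquad\bar\beta=T^{(w)}\one/\Pr(w).
\]
As $L\to\infty$ these martingales converge to $\alpha$ and $\beta$, almost
surely and in mean. In particular $\alpha\in\mathcal U$ almost surely.

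Let $\E_\otimes$ average over an independent past and future. By the Markov
property at times $0$ and $n$, the joint law of $O_n$ and the event $S_{0:n}=s$
has density $\alpha T^{(s)}\beta$ with respect to this product measure. Hence
$P^{O_n}$ is
\[
P^{\alpha,\beta}(s)=\alpha T^{(s)}\beta/(\alpha T^n\beta),
\]
which we take to be uniform if the denominator vanishes, and
\begin{equation}
\E\,\Phi(P^{O_n})=\E_\otimes[\alpha T^n\beta\;\Phi(P^{\alpha,\beta})].
\label{eq:true}
\end{equation}

\emph{Step 1: stand-ins.} For each $u\in\A^L$ of positive probability, draw a
past conditioned to end in $u$, and call its row $\alpha^u$. For each such $w$,
draw a future conditioned to begin with $w$, and call its column $\beta^w$.
Make all the draws independently, and set $P_{uw}=P^{\alpha^u,\beta^w}$. Frames
of probability zero will never occur.

In the process, $u$ and $w$ frame a block of length $n$ with probability
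$\Pr(u,w)=\Pr(u)\Pr(w)\,\bar\alpha T^n\bar\beta$. Put
$\Psi=\sum_{u,w}\Pr(u,w)\Phi(P_{uw})$. Averaging over the draws gives
$\E\Psi=\E_\otimes[\bar\alpha T^n\bar\beta\,\Phi(P^{\alpha,\beta})]$. Taking
absolute values entry by entry,
\[
\E_\otimes|\bar\alpha T^n\bar\beta-\alpha T^n\beta|
\le\E_\otimes\big[|\bar\alpha-\alpha|T^n\bar\beta+\alpha T^n|\bar\beta-\beta|\big]
=\E|\bar\alpha-\alpha|\one+\pi\,\E|\bar\beta-\beta| .
\]
The right side does not involve $n$ and tends to zero with $L$. Comparing with
Eq.~\eqref{eq:true}, for all large $L$ and all $n$ and $\Phi$,
\begin{equation}
\E\Psi\le\E\,\Phi(P^{O_n})+\kappa .
\label{eq:psi}
\end{equation}

\emph{Step 2: the stand-ins carry nearly all the probability.} We need a fact
about a polytope $\mathcal Q$. Each $\xi\in\mathcal Q$ has a radius
$\mathrm{rad}(\xi)>0$ such that every $\xi'\in\mathcal Q$ within that distance
lies in $(1-\delta)\xi+\delta\mathcal Q$. To see this, describe $\mathcal Q$ by
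finitely many linear inequalities and test the point $\xi+(\xi'-\xi)/\delta$.
It satisfies the inequalities that are tight at $\xi$, because $\xi'$ does. It
satisfies the others if $\mathrm{rad}(\xi)$ is $\delta$ times the least
distance from $\xi$ to one of their hyperplanes. (If there are no others, any
radius will do.)

Choose finitely many words $z$, of length at most $m$, whose columns
$T^{(z)}\one$ span $\mathcal V$. Let $\Pi$ send a row to the list of its
products with these columns, and let $\mathcal Q$ be the image under $\Pi$ of
the probability rows. Let $(x,u)$ be distributed as $(X_{-L},S_{-L:0})$,
independently of the draws, and put
$\alpha^{xu}=e_xT^{(u)}/(e_xT^{(u)}\one)$.

The points $\Pi\alpha^{xu}$ and $\Pi\bar\alpha$ list the probabilities of the
words $z$ given $(x,u)$ and given $u$ alone. By Pinsker's inequality their
difference tends to zero in probability as $L\to\infty$, because
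\[
I[X_{-L};S_{0:m}|S_{-L:0}]=I[X_0;S_{0:L+m}]-I[X_0;S_{0:L}]\to0 .
\]
(The sequence $I[X_0;S_{0:L}]$ is nondecreasing and bounded by $\log K$.) The
pair $(u,\alpha^u)$ has the law of $(S_{-L:0},\alpha)$. So
$\bar\alpha-\alpha^u\to0$ in probability, while the positive variable
$\mathrm{rad}(\Pi\alpha^u)$ has a law that does not depend on $L$. For large
$L$, then, with probability at least $1-\delta$,
\[
\Pi\alpha^{xu}\in(1-\delta)\,\Pi\alpha^u+\delta\mathcal Q .
\]
Put $f_{xu}=(1-\delta)e_xT^{(u)}\one$ when this holds, and $f_{xu}=0$
otherwise. In either case there is a row $\zeta_{xu}\ge0$ with
\begin{equation}
e_xT^{(u)}\simeq f_{xu}\alpha^u+\zeta_{xu}.
\label{eq:left}
\end{equation}
Multiplying by $\one\in\mathcal V$ shows that
$\Delta_-=\sum_{x,u}\pi_x\zeta_{xu}\one$ has mean at most
$1-(1-\delta)^2\le2\delta$.

Now reverse time. The probability rows are replaced by the nonnegative columns
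whose product with $\pi$ is $1$, the space $\mathcal V$ by $\mathcal U$, and
$(x,u)$ by a pair $(w,y)$ distributed as $(S_{0:L},X_L)$. Multiplying
$T^{(w)}e_y/(\pi T^{(w)}e_y)$ by $\pi T^{(z)}$ gives the probability that $z$
precedes, given $(w,y)$. Also
$I[X_L;S_{-m:0}|S_{0:L}]=I[X_0;S_{-L-m:0}]-I[X_0;S_{-L:0}]\to0$. The same
argument therefore gives, for large $L$, numbers $g_{wy}\ge0$ and columns
$\zeta'_{wy}\ge0$ with
\begin{equation}
T^{(w)}e_y\simeq g_{wy}\beta^w+\zeta'_{wy},
\label{eq:right}
\end{equation}
where $\Delta_+=\sum_{w,y}\pi\zeta'_{wy}$ has mean at most $2\delta$. We now
fix $L$. Its choice has not involved $n$ or $\Phi$.

\emph{Step 3: the rounds.} Given $Y_{k-1}=x$, let round $k$ take its values
with the probabilities
\begin{align}
\Pr(0,u,s,w,y\,|x)&=f_{xu}\,g_{wy}\;\alpha^uT^{(s)}\beta^w,\label{eq:round0}\\
\Pr(1,u,s,w,y\,|x)&=f_{xu}\,\alpha^uT^{(s)}\zeta'_{wy}+\zeta_{xu}T^{(sw)}e_y .
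\label{eq:round1}
\end{align}
These are nonnegative, and Eq.~\eqref{eq:round0} gives (ii). Since
$\alpha^uT^{(s)}\in\mathcal U$, Eq.~\eqref{eq:right} shows that the two add up
to
\[
M^{(usw)}_{xy}=(f_{xu}\alpha^u+\zeta_{xu})\,T^{(sw)}e_y .
\]
By Eq.~\eqref{eq:left}, for every word $z$ of length $N=n+2L$,
\begin{equation}
M^{(z)}\xi=T^{(z)}\xi\qquad\text{for all }\xi\in\mathcal V .
\label{eq:agree}
\end{equation}
Taking $\xi=\one$ shows that $M=\sum_zM^{(z)}$ is stochastic, so the rounds are
well defined. Because $\mathcal V$ is invariant, Eq.~\eqref{eq:agree} can be
iterated. It gives $M^{(z_1)}\cdots M^{(z_k)}\one=T^{(z_1\cdots z_k)}\one$ and
$\pi M^k\simeq\pi$ for every $k$. The Ces\`aro limit $\pi'$ of the rows
$\pi M^k$ is stationary for $M$ and equivalent to $\pi$. Let $Y_k$ have the law
$\pi'$. Then
\[
\pi'M^{(z_1)}\cdots M^{(z_k)}\one=\pi T^{(z_1\cdots z_k)}\one ,
\]
which is (i). It follows that $\E\,\Phi(P_{U_kW_k})=\Psi$ for each outcome of
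the draws.

\emph{Step 4: fixing the draws.} Summing Eq.~\eqref{eq:round1},
\[
\Pr(F_k=1|x)=\Big(\sum_uf_{xu}\alpha^uT^n\Big)\Big(\sum_{w,y}\zeta'_{wy}\Big)
+\sum_u\zeta_{xu}\one .
\]
The first factor is a nonnegative row of mass at most $1$. The entries of the
second are at most $\Delta_+/\pi_{\min}$, and the last sum is at most
$\Delta_-/\pi_{\min}$. So from every $x$ the flag has probability at most
$\eta=(\Delta_++\Delta_-)/\pi_{\min}$, and $\E\eta\le\kappa$. With
Eq.~\eqref{eq:psi}, some outcome of the draws satisfies
\[
\Psi+\eta/\sqrt\kappa\le\E\,\Phi(P^{O_n})+2\sqrt\kappa .
\]
This gives (iv). The right side is at most $3$, so $\eta\le3\sqrt\kappa=\gamma$,
which is (iii).
\end{proof}

\subsection{Finite-State Generators Approach the Draft}

Fix $\gamma$ and the corresponding $L$. Put $\ell=n\log|\A|$ and apply
Lemma~\ref{lem:cut} with $\Phi=\Lambda/\ell$. Decompose each $P_{uw}$ as in
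Lemma~\ref{lem:round}. By (ii), an unflagged block can be drawn by first
choosing a component $J_k$ of that decomposition and then drawing its symbols
independently. Give round $k$ the \emph{label} $(F_k,U_k,W_k,Y_k)$, extended by
$J_k$ if $F_k=0$ and by the whole block $B_k$ if $F_k=1$.

The labels form a stationary finite Markov chain. Given the labels, all symbols
are independent, with laws fixed by the current label and the position in the
round. Take this pair as the hidden state, with the position at time zero
uniform on its $N=n+2L$ values. The output is an average of $N$ shifts of the
process, by (i), and so is the process itself. We have built a finite-state
generator.

Its state moves deterministically except when a new label is drawn. So its dive
satisfies
\begin{align*}
Nv&\le H[\text{label}]\\
&\le1+2L\log|\A|+\log K+\big[\E\,\Lambda(P_{U_kW_k})+3\log\ell+8\big]+\gamma\ell\\
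&\le\Lambda_n+2\gamma\ell+3\log\ell+2L\log|\A|+\log K+9 ,
\end{align*}
where we used (iii) and then (iv). Let $n\to\infty$ with $L$ fixed, and then
let $\gamma\to0$. Together with Lemma~\ref{lem:lower} this gives
\[
\limsup_n\frac{\Lambda_n}{n}\le v_*\le\inf_{\text{finite-state}}v
\le\liminf_n\frac{\Lambda_n}{n},
\]
which proves Theorem~\ref{thm:main}. \qed

Some hypothesis on the process is needed. Ornstein and Weiss \cite{OW}
constructed finite-alphabet processes with $\hmu>0$ in which every block is
determined by its outside. For these $\Lambda_n=0$ and $\rmu=0$, while
Lemma~\ref{lem:lower} gives $v_*=\hmu$.

\subsection{Any Erasure Entropy Allows a Shallower Dive}

Lemma~\ref{lem:lower} gives $\bmu\le v_*\le\hmu$, so $\rmu=0$ implies
$v_*=\hmu$. Suppose instead that $\rmu>0$. Apply Lemma~\ref{lem:cut} with
$\gamma<1/2$, $n=1$, and $\Phi(P)=1-H(P)/\log|\A|$. By (iv),
$\E\,H(P_{U_kW_k})\ge\rmu-\gamma\log|\A|$.

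Use the shorter label $C_k=(F_k,U_k,W_k)$, extended by $B_k$ only if $F_k=1$.
Given all the $C_k$ and $Y_k$, the unflagged symbols $B_k$ are independent with
laws $P_{U_kW_k}$. These laws do not involve the $Y_k$, so the same is true
given the $C_k$ alone. The label and the position in the round are therefore
again the hidden state of a generator.

The labels and blocks together are determined by the symbols and the flags.
Over $m$ rounds, using (i) and (iii),
\begin{align*}
H[C_{0:m}]&=H[C_{0:m},B_{0:m}]-H[B_{0:m}|C_{0:m}]\\
&\le H[S_{0:mN}]+mH_2(\gamma)-m\,(\rmu-2\gamma\log|\A|),
\end{align*}
with $N=2L+1$. Dividing by $mN$ and letting $m\to\infty$,
\begin{equation}
v_*\le\hmu-\frac{\rmu-2\gamma\log|\A|-H_2(\gamma)}{2L+1}.
\end{equation}
For small $\gamma$ the numerator is positive, so $v_*<\hmu$. The last sentence
of Theorem~\ref{thm:dichotomy} follows from Eq.~\eqref{eq:veps}. \qed

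\section{Conclusion}

Crutchfield and Shalizi removed the arbitrariness of thermodynamic depth by
minimizing over optimal predictors. We have minimized over every mechanism that
reproduces the process. For finite-state processes the result is the draft
rate, a function of the observed distributions that needs no choice of states.
Continuous or non-Markovian hidden states cannot go below what finite Markov
chains of states approach.

This both extends the optimality of $\epsilon$-machines and marks its limit.
Among machines whose transitions determine their symbols, those with no erasure
entropy are optimal against all generators, and all the others can be beaten.
The loss can be nearly the whole dive. In the weakly coupled Ising chain the
causal states deepen at almost one bit per spin, while the least dive vanishes
with the coupling, as Lloyd and Pagels wanted for a nearly random system.

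Three questions remain. We do not know when the infimum is attained, as it is
for the Golden Mean and Even processes, or how many states a nearly optimal
generator needs. We have explicit error bounds, Eq.~\eqref{eq:bars}, only for
Markov chains of finite order. Finally, when the causal-state transitions leave
some symbols undetermined, Theorem~\ref{thm:main} still gives $v_*$, but we
have no test for $v_*=v_\epsilon$ as simple as that of
Theorem~\ref{thm:dichotomy}.

\end{document}
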